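\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{frontmatter}

\title{A short proof of sub-$5$ approximations for\\minimum dominating sets in unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unit disk graph joins two of $n$ points in the plane whenever they are at most one unit apart. Da Fonseca, de Figueiredo, Pereira de S\'a and Machado showed how to find an independent dominating set at most $44/9$ times as large as a minimum dominating set, in $O(n+m)$ time from the adjacency lists or in $O(n\log n)$ time from the points. Their analysis depends on theorems about universal covers, optimal circle packings and packing density. We obtain both results from one elementary bound on an angle and a one-line count, using an algorithm that makes a single pass. The same bound also yields a $14/3$-approximation in $O(n+m)$ time, which improves on their $43/9$-approximation in $O(n^2m)$ time.
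\end{abstract}

\begin{keyword}
approximation algorithms; dominating set; private neighbor; unit disk graph.
\end{keyword}

\end{frontmatter}

\section{Introduction}

In a \emph{unit disk graph} $G=(V,E)$, the $n$ vertices are points of the plane, and the $m$ edges join the pairs $u,v$ whose Euclidean distance $\|uv\|$ is at most $1$. We write $N[v]$ for the set formed by $v$ and its neighbors, and $N[X]$ for the union of $N[v]$ over $v\in X$. A set $D$ is \emph{dominating} if $N[D]=V$, and \emph{independent} if it spans no edge. A maximal independent set has both properties.

Finding a smallest dominating set in a unit disk graph is \textbf{NP}-hard~\cite{udg}. An approximation algorithm is \emph{graph-based} if it reads only the adjacency lists, and \emph{geometric} if it reads only the coordinates, on a Real RAM. The distinction matters, because recovering coordinates from the graph is \textbf{NP}-hard as well~\cite{breu}.

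\paragraph*{Previous algorithms}
Marathe et al.~\cite{heuristics} observed that every maximal independent set is a $5$-approximation. Approximation schemes exist in both models~\cite{hunt,nieberg}, with running times of high degree. Da Fonseca et al.~\cite{source} went below $5$ in linear time. Their main result is a $44/9$-approximation, with independent output, that has a graph-based version running in $O(n+m)$ time and a geometric version running in $O(n\log n)$ time. They also reach $43/9$ in $O(n^2m)$ time.

The $44/9$ algorithm starts from a maximal independent set and exchanges five vertices for one whenever it can, in rounds of mutually distant exchanges. Its analysis distributes fractional charges and splits into two cases. One case uses Fejes T\'oth's density bound for packings in convex regions. The other combines P\'al's universal cover with Fodor's determination of the densest packing of $13$ circles in a circle~\cite{fodor}.

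Later work improved the factor when coordinates are available. Carmi et al.~\cite{carmi} obtain $14/3$ in $O(n^5\log n)$ time and $4$ in $O(n^6\log n)$ time, among other trade-offs. Da Fonseca, Pereira de S\'a and de Figueiredo~\cite{coresets} obtain $4+\varepsilon$ in $O(n\log n)$ time, or $O(n)$ with the floor function and hashing, by combining coresets with shifted grids. That algorithm is not graph-based, and its output need not be independent.

\paragraph*{Our contribution}
We give a short proof of the main result of~\cite{source} in both models, including the independence of the output. The three theorems of discrete geometry are replaced by Lemma~\ref{l:twelve}, which needs only the law of sines and inscribed angles. The saving comes from a fact that a packing bound ignores: each of the independent vertices to be counted has a \emph{private} neighbor next to one common vertex. With this fact, the analysis needs neither fractional charges nor cases, and the number $44$ appears as $8\cdot4+12$. The algorithm also loses its rounds, since one pass in any order suffices. The whole proof is in Sections~\ref{s:forbidden} and~\ref{s:algorithm}. Section~\ref{s:weak}, which that proof does not use, improves the $43/9$ result in both factor and time.

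The exchanges and the notions of corona, core, witness and reliever are taken from~\cite{source}. So is the observation, stated there without proof, that an exchange of five vertices for one never enables another. We do not claim Lemma~\ref{l:twelve} as new either. As we recall it, essentially the same bound of $12$ is used by Wan et al.~\cite{wan} to limit the number of connectors around a dominator in aggregation scheduling. We prove the lemma in full and use nothing from that paper.

\section{Forbidden subgraphs} \label{s:forbidden}

Distances are Euclidean unless they are counted in hops. We begin with two standard facts, the first of which appears in~\cite{heuristics}.

\begin{lem} \label{l:basic}
Let $I$ be an independent set and $v$ a vertex of a unit disk graph.
\begin{enumerate}
\item[(a)] At most $5$ vertices of $I$ belong to $N[v]$.
\item[(b)] At most $(2s+1)^2$ vertices of $I$ lie within distance $s$ of $v$.
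\end{enumerate}
\end{lem}
\begin{proof}
(a) Among six points of $N[v]$, either one is located at $v$ or two form an angle of at most $\pi/3$ at $v$. Either way, two of them are adjacent. (b) The disks of radius $1/2$ around these vertices are disjoint and lie in a disk of radius $s+1/2$. Compare areas.
\end{proof}

Given a set $P$ of vertices, we call $w$ a \emph{private neighbor} of $p\in P$ if $N[w]\cap P=\{p\}$. We allow $w=p$, so each vertex of an independent set is its own private neighbor.

\begin{lem} \label{l:twelve}
Let $P$ be an independent set and $r$ a vertex of a unit disk graph. If every vertex of $P$ has a private neighbor in $N[r]$, then $|P|\le 12$.
\end{lem}
\begin{proof}
Since $4\pi<13$, it suffices to show that any two vertices $p,q\in P$ form an angle $\varphi=\angle prq$ of more than $1/2$ radian. Say $\|rq\|\le\|rp\|$. Let $K$ be the closed disk of radius $1$ centered at a private neighbor of $p$ in $N[r]$. Then $K$ contains $r$ and $p$, but not $q$. In particular, $\|rp\|\le 2$ and $q$ is not on the segment $rp$, so $\varphi$ is defined and positive. Suppose that $\varphi\le 1/2$.

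Extend the segment $rq$ to the point $q'$ with $\|rq'\|=\|rp\|$. Then $\|pq'\|\le 2\varphi\le 1<\|pq\|$. Hence $q'\ne q$ and the triangle $pqq'$ has an acute angle at $q$. The supplementary angle $\angle rqp$ is obtuse, so $q$ lies on the minor arc $rp$ of the circle $\Gamma$ through $r,q,p$.

By the law of sines, $\Gamma$ has diameter $\|pq\|/\sin\varphi>2$. Thus $K\cap\Gamma$ is an arc shorter than a semicircle. It contains $r$ and $p$, and therefore the minor arc between them. This puts $q$ in $K$, a contradiction.
\end{proof}

\section{Linear-time 44/9-approximation} \label{s:algorithm}

Let $D$ be an independent dominating set of a unit disk graph, and let $D^*$ be a minimum dominating set. For $C\subseteq D$, the vertices dominated by $C$ alone form the set
$$U(C)=V\setminus N[D\setminus C], \qquad\text{and}\qquad C\subseteq U(C)\subseteq N[C].$$
A vertex $c$ with five neighbors in $D$ is a \emph{core}, and the set $C$ of these neighbors is its \emph{corona}. By Lemma~\ref{l:basic}(a), $c\in U(C)$. A \emph{witness} of $c$ is a vertex of $U(C)\setminus N[c]$, that is, a vertex left undominated if $c$ replaces $C$.

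\begin{lem} \label{l:count}
If every core has a witness, then $|D|\le\frac{44}{9}|D^*|$.
\end{lem}
\begin{proof}
Assign each vertex of $D$ to one vertex of $D^*$ that dominates it. This splits $D$ into disjoint, possibly empty sets $D_v\subseteq N[v]$, for $v\in D^*$, each of size at most $5$. Call $c\in D^*$ \emph{full} if $|D_c|=5$. A full vertex $c$ is a core with corona $D_c$. Choose a witness $w_c$ of it, a vertex $p_c\in D_c\cap N[w_c]$, and a vertex $r\in D^*\cap N[w_c]$, called the \emph{reliever} of $c$. We have $r\neq c$ because $w_c\notin N[c]$. Therefore $w_c\notin N[D_r]$, and adding $w_c$ to $D_r$ gives a larger independent subset of $N[r]$. Hence $r$ is not full.

It follows that $D^*$ is partitioned into groups, each consisting of a vertex $r$ that is not full and the $t\ge0$ full vertices it relieves. Fix a group, and let $d=|D_r|\le4$. Let $P\subseteq D$ consist of $D_r$ and the $t$ vertices $p_c$ of the group. With respect to $P$, each vertex of $D_r$ is its own private neighbor, and $w_c$ is a private neighbor of $p_c$, because $N[w_c]\cap D\subseteq D_c$. All these private neighbors lie in $N[r]$, so $d+t\le12$ by Lemma~\ref{l:twelve}.

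The $t+1$ members of the group were assigned $d+5t$ vertices of $D$, and
$$9(d+5t)\;=\;8d+(d+t)+44t\;\le\;8\cdot4+12+44t\;=\;44(t+1).$$
Summing over the groups gives $9|D|\le44|D^*|$.
\end{proof}

The following algorithm is used in both models. The set $U(C)$ always refers to the current $D$.

\begin{enumerate}
\item[(1)] Find a maximal independent set $I$, and let $D\gets I$.
\item[(2)] List the distinct coronas of $I$.
\item[(3)] Take each listed corona $C$ once. If $C$ is still contained in $D$ and some $c\in U(C)$ satisfies $U(C)\subseteq N[c]$, then let $D\gets(D\setminus C)\cup\{c\}$.
\end{enumerate}

An inserted vertex $c$ has no neighbor in $D\setminus C$ and dominates everything that $D\setminus C$ misses. Thus $D$ stays independent and dominating. Moreover, $c$ is adjacent to all of $C$, so $c\notin I$. As only vertices of $I$ are removed, no insertion or removal is ever undone.

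\begin{lem} \label{l:pass}
When the algorithm ends, every core has a witness.
\end{lem}
\begin{proof}
Whenever $c$ replaces $C$, we have $N[c]\subseteq N[C]$, since otherwise $N[c]$ would contain six independent vertices. Consequently, as long as a set $X$ remains inside $D$, the set $N[D\setminus X]$ cannot grow, and $U(X)$ cannot lose a vertex.

Now let $c$ be a core of the final set $D$, with corona $C$. If $C\subseteq I$, then $C$ was listed and stayed in $D$ throughout. Since it was not replaced at its turn, $c$ had a witness at that time, and this witness is still in $U(C)$.

Otherwise, some $c'\in C$ replaced a corona $C'$. We had $C'\subseteq U(\{c'\})$ right after that exchange, so the same holds at the end. Hence $C'\subseteq U(C)$, and $C'\cup(C\setminus\{c'\})$ is an independent set of nine vertices. They cannot all belong to $N[c]$, so some vertex of $C'$ is a witness of $c$.
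\end{proof}

By Lemmas~\ref{l:count} and~\ref{l:pass}, the output is a $44/9$-approximation. Only the running times remain to be checked.

\subsection{Graph-based algorithm} \label{s:graph-alg}

A greedy scan finds $I$, and another scan finds all the sets $N[v]\cap I$, in $O(n+m)$ time. The sets of size five are the coronas, and radix sort removes repetitions in $O(n)$ time. If $v\in N[C]$, then the whole corona $C$ lies within distance $3$ of $v$. By Lemma~\ref{l:basic}(b),
\begin{equation} \label{eq:overlap}
\text{each vertex belongs to $N[C]$ for only $O(1)$ listed coronas $C$.}
\end{equation}

For step (3), keep the counter $|N[v]\cap D|$ at each vertex $v$. To process a corona $C\subseteq D$, decrement the counters along the five lists $N[p]$, $p\in C$. The vertices whose counters reach zero form $U(C)$. Mark them, and look for a marked vertex $c$ with $|U(C)|-1$ marked neighbors. If there is one, make the exchange and increment the counters on $N[c]$. If not, restore the counters. All this takes $O(\sum_{v\in N[C]}|N[v]|)$ time, which by~(\ref{eq:overlap}) adds up to $O(n+m)$. We have proved the following.

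\begin{thm} \label{thm:graph-alg}
From the adjacency lists of a unit disk graph, an independent dominating set of size at most $\frac{44}{9}|D^*|$ can be computed in $O(n+m)$ time.
\end{thm}

\subsection{Geometric algorithm} \label{s:geo-alg}

To find $I$, sweep the points by $x$-coordinate. Keep the selected points whose $x$-coordinate is within $1$ of the current point $v$ in a balanced search tree ordered by $y$-coordinate. Retrieve those whose $y$-coordinate is also within $1$ of $v$, and select $v$ if none of them is adjacent to it. By Lemma~\ref{l:basic}(b), only $O(1)$ points are retrieved, so the sweep takes $O(n\log n)$ time. A second sweep, in which the tree holds the points of $I$ on both sides of $v$, gives every set $N[v]\cap I$. From these sets we get the coronas and the lists $N[p]$ for $p\in I$.

In step (3), the counters give $U(C)$ as before. A point $c\in U(C)$ qualifies exactly when its farthest point in $U(C)$ is within distance $1$. We use the textbook fact that the farthest neighbors of all the points in a planar set of size $k$ can be found in $O(k\log k)$ time, by point location in the farthest-point Voronoi diagram~\cite{ps}. After an exchange, we obtain $N[c]$ by scanning its superset $N[C]$. Thus $C$ costs $O(|N[C]|\log n)$ time, and~(\ref{eq:overlap}) gives the second theorem.

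\begin{thm} \label{thm:geo-alg}
From the $n$ points of a unit disk graph, an independent dominating set of size at most $\frac{44}{9}|D^*|$ can be computed in $O(n\log n)$ time on a Real RAM.
\end{thm}

\section{Achieving a 14/3-approximation} \label{s:weak}

Let $c$ be a core with corona $C$, and let $W$ be a maximal independent subset of its witnesses. Then $(D\setminus C)\cup\{c\}\cup W$ is again an independent dominating set. It is smaller than $D$ if $|W|\le3$, in which case the exchange is a \emph{weak reduction} at $c$~\cite{source}. Lemma~\ref{l:twelve} also shortens the analysis of these exchanges.

\begin{lem} \label{l:weak}
If every core has four independent witnesses, then $|D|\le\frac{14}{3}|D^*|$.
\end{lem}
\begin{proof}
Split $D$ as in Lemma~\ref{l:count}, and let $f$ be the number of full vertices. Each full vertex chooses four independent witnesses and sends each of them to a vertex $r\in D^*$ that dominates it. Let $d=|D_r|$. The witnesses that $r$ receives from one sender extend $D_r$ to an independent subset of $N[r]$, so there are at most $\min(4,5-d)$ of them. In particular, full vertices receive nothing. Keeping one witness per sender and applying Lemma~\ref{l:twelve} as before, we see that $r$ has at most $12-d$ senders. For $d=0,1,2,3,4$, it therefore receives at most $48,44,30,18,8$ witnesses, and each of these numbers is at most $4(14-3d)$. Summing over the vertices of $D^*$ that are not full and dividing by $4$, we get
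$$f\;\le\;14(|D^*|-f)-3(|D|-5f),$$
which simplifies to $3|D|\le14|D^*|$.
\end{proof}

Start with a maximal independent set $D$ and a queue holding all vertices, and repeat the following steps while the queue is not empty.

\begin{enumerate}
\item[(1)] Remove a vertex $c$ from the queue. If it is a core, greedily choose independent witnesses of $c$ until there are four or no more can be added.
\item[(2)] If $c$ is a core and fewer than four were chosen, perform the weak reduction and enqueue every vertex within five hops of $c$.
\end{enumerate}

Whether a vertex $v$ is a core, and which witnesses it has, depends only on the part of $D$ within three hops of $v$. A weak reduction at $c$ changes $D$ only within two hops of $c$. Every affected vertex is therefore examined again, and Lemma~\ref{l:weak} applies when the queue empties.

To bound the time, fix a vertex $v$, let $\lambda=0.95$, and consider the potential $\sum_{u\in D}\lambda^{\|uv\|}$. By Lemma~\ref{l:basic}(b), it is at most $\sum_{j\ge0}(2j+3)^2\lambda^j=O(1)$. A weak reduction at a core at distance $\delta$ from $v$ lowers the potential by at least
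$$5\lambda^{\delta+1}-4\lambda^{\delta-2}=(5\lambda^3-4)\,\lambda^{\delta-2}>0.$$
So only $O(1)$ weak reductions occur within distance $5$ of $v$. Each vertex is thus enqueued $O(1)$ times, and the breadth-first searches of step (2) take $O(n+m)$ time altogether.

With the counters of Section~\ref{s:graph-alg}, the rest of the work for $c$ is to scan the adjacency lists of $c$, its corona and its chosen witnesses. These are at most ten lists, and their entries lie within distance $3$ of $c$. It remains to show that there are $O(n+m)$ pairs of vertices within distance $3$. Take a grid of side $1/2$, with $n_Q$ vertices in cell $Q$. Each cell is a clique, so $\sum_Q n_Q^2\le n+2m$. Each cell $Q$ is within distance $3$ of $O(1)$ cells $Q'$, and $n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$. The bound follows, and with it our last theorem.

\begin{thm} \label{thm:weak}
From the adjacency lists of a unit disk graph, an independent dominating set of size at most $\frac{14}{3}|D^*|$ can be computed in $O(n+m)$ time.
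\end{thm}

\section{Conclusion and open problems} \label{s:conclusion}

Both approximation factors follow from two properties of a closed neighborhood: it contains at most $5$ vertices of an independent set, and private neighbors of at most $12$. The second number cannot be lowered, as is shown by a regular $12$-gon of circumradius $2$ together with its center and the midpoints of its radii.

The factors themselves may not be tight. The examples in~\cite{source} have ratio $4.8$ for exchanges of five vertices for one, and $4.25$ for weak reductions, against the upper bounds $44/9\approx4.889$ and $14/3\approx4.667$. We leave these gaps open, as well as the question of whether the algorithm of Section~\ref{s:weak} has a geometric version that runs in $O(n\log n)$ time.

\end{document}
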